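\documentclass[12pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\mathrm e}
\newcommand{\dd}{\mathrm d}
\newcommand{\wt}{\widetilde}
\newcommand{\KL}{\mathrm{KL}}

\title{\sf A Short Proof of Adaptive Minimaxity for Spike-and-Slab Predictive Densities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A hierarchical Spike-and-Slab prior produces a predictive density without being told how sparse the parameter is. For the sparse normal means model, Ro\v{c}kov\'a showed that this density attains the minimax Kullback-Leibler rate when all signals are strong, and a near-minimax rate in general. We give an elementary proof of this theorem in about two pages. Jensen's inequality bounds the risk by the log-ratio of two non-random integrals of the prior, and these integrals can be compared one coordinate at a time. No property of the posterior distribution is needed. The argument also gives more: the signal-strength condition can be dropped, and the risk attains the exact minimax constant $1/(1+r)$, where $r$ is the future-to-past variance ratio. A similarly short argument proves the companion theorem for high-dimensional regression without model selection consistency.
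\end{abstract}

\section{Introduction}

A predictive density describes everything a statistician expects of a future observation. When the parameter is high-dimensional and sparse, one would like this description to be as accurate as it could have been had the sparsity level been known. Hierarchical priors are the standard Bayesian answer, and this paper explains by a direct calculation why they succeed.

Mukherjee and Johnstone \cite{MJ15} found the minimax Kullback-Leibler (KL) risk for predicting a Gaussian vector whose mean has at most $s_n$ nonzero entries. They later attained it with proper Bayes rules tuned to $s_n$ \cite{MJ22}. Adaptation is due to Ro\v{c}kov\'a \cite{R23}. Her main result (Theorem 5 there) states that the beta-binomial Spike-and-Slab prior with a Laplace slab has risk of order $s_n\log(n/s_n)/(1+r)$ under a signal-strength condition, and of order $s_n\log n/(1+r)$ without it. The proof bounds the univariate risk by a case analysis with Mills ratios, and then studies the posterior of the mixing weight. The second step uses monotonicity of ratios of hypergeometric functions, the posterior dimension theorem of \cite{CV12}, and a lemma showing that no strong signal is missed.

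Zhai and Ro\v{c}kov\'a \cite{ZR26} recently carried out a similar program for the Horseshoe. They obtain the exact minimax constant when $s_n$ is known. For unknown $s_n$ they again control the posterior of the hyperparameter under a signal-strength condition, and obtain a bound on that restricted class. For sparse Poisson counts, an adaptive and exactly minimax rule appears in \cite{YKK}. We know of no such result for the full sparse class in the Gaussian model.

Our route avoids the posterior altogether, and it yields three things. (1) We prove the adaptive theorem of \cite{R23} using only Jensen's inequality, a beta integral and the fact that a sum of two positive numbers exceeds any weighted geometric mean of them. (2) The same proof removes the signal-strength condition and gives the exact constant, both for the hierarchical prior and for the oracle prior of \cite[Theorem 3]{R23}. (3) We give a short proof of the regression theorem \cite[Theorem 7]{R23} under fewer assumptions. All upper bounds are proved from scratch.

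Section \ref{sec:means} treats the normal means model and Section \ref{sec:reg} treats regression. Section \ref{sec:disc} is a discussion. Theorem \ref{thm:main} is proved in Section \ref{sec:proof} and Theorem \ref{thm:reg} in the Appendix.

\medskip
\noindent{\bf Notation.} For a vector $u$, we write $S_u$ for its support, $u_S$ for its restriction to a set $S$, and $\|u\|$ for its Euclidean norm. The symbol $\Pi$ denotes a prior, and $\E$ denotes expectation over the data.

\section{Prediction in the Sparse Normal Means Model}\label{sec:means}

We observe $Y\sim N_n(\theta,I)$ and wish to predict an independent $\wt Y\sim N_n(\theta,rI)$. Here $r\in(0,\infty)$ is fixed and known, and $\theta$ lies in $\Theta_n(s)=\{\theta\in\R^n:|S_\theta|\le s\}$. Write $\pi(\cdot\mid\theta)$ for the sampling densities. The Bayes predictive density of a prior $\Pi$ and its KL risk are
\[
\hat p(\wt Y\mid Y)=\int\pi(\wt Y\mid\mu)\,\Pi(\dd\mu\mid Y),\qquad
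\rho_n(\theta,\hat p)=\E\log\frac{\pi(\wt Y\mid\theta)}{\hat p(\wt Y\mid Y)}.
\]
Put $v=1/(1+1/r)$, so that $1-v=1/(1+r)$. The benchmark, from \cite{MJ15}, is that as $s_n/n\to0$,
\begin{equation}\label{eq:minimax}
\inf_{\hat p}\sup_{\theta\in\Theta_n(s_n)}\rho_n(\theta,\hat p)=\frac{1+o(1)}{1+r}\,s_n\log(n/s_n),
\end{equation}
where the infimum runs over all predictive densities. We use \eqref{eq:minimax} only to conclude that our upper bound is sharp.

\subsection{A Deterministic Bound on the Risk}

The first lemma removes the data from the problem. It holds for every prior.

\begin{lemma}\label{lem:risk}
For any prior $\Pi$ on $\R^n$, any $\theta\in\R^n$, any $S\subset\{1,\dots,n\}$ and any $\varepsilon\in(0,1)$,
\[
\rho_n(\theta,\hat p)\le\frac{|S|}{2\varepsilon}+\log\frac AB,
\]
where
\[
A=\int\e^{-(1-\varepsilon)\|\mu_S-\theta_S\|^2/2}\,\Pi(\dd\mu)
\quad\text{and}\quad
B=\int\e^{-\|\mu-\theta\|^2/(2v)}\,\Pi(\dd\mu).
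\]
\end{lemma}

\begin{proof}
Write $u=\mu-\theta$ and $N_w(z)=\int\e^{z'u-\|u\|^2/(2w)}\,\Pi(\dd\mu)$. Let $Z=Y-\theta$ and $W=Z+(\wt Y-\theta)/r$. Bayes' formula gives $\hat p(\wt Y\mid Y)/\pi(\wt Y\mid\theta)=N_v(W)/N_1(Z)$, so
\begin{equation}\label{eq:identity}
\rho_n(\theta,\hat p)=\E\log N_1(Z)-\E\log N_v(W).
\end{equation}
Both expectations are finite, because $N_w(z)\le\e^{w\|z\|^2/2}$ and, by Cauchy-Schwarz, $N_w(z)N_w(-z)\ge N_w(0)^2$. As $W$ and $-W$ have the same law, the last inequality also gives $\E\log N_v(W)\ge\log N_v(0)=\log B$.

For the other term, note that $\E\,\e^{Z_iu_i-u_i^2/2}=1$. Jensen's inequality in the coordinates outside $S$, followed by $Z_S'u_S\le\|Z_S\|^2/(2\varepsilon)+\varepsilon\|u_S\|^2/2$, yields
\[
\E\log N_1(Z)\le\E\log\int\e^{Z_S'u_S-\|u_S\|^2/2}\,\Pi(\dd\mu)\le\frac{|S|}{2\varepsilon}+\log A.\qedhere
\]
\end{proof}

The ingredients have precedents. Identities like \eqref{eq:identity} appear in \cite{GLX06,MJ22} and in Lemmas 1 and 10 of \cite{R23}. For product priors, \cite{MJ22} and \cite{R23} bound the risk at a zero coordinate by Jensen's inequality. The lower bound on $N_v$ is in the spirit of \cite{B98} and \cite[Lemma 2]{CSV15}. The point here is to apply these steps to the joint marginal likelihood, where independence under the prior is not required.

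\subsection{Hierarchical Spike-and-Slab Priors}

Let $\pi_1(x)=(\lambda/2)\e^{-\lambda|x|}$ be the Laplace density, with $\lambda>0$. The hierarchical prior of \cite[Theorem 5]{R23} is
\begin{equation}\label{eq:prior}
\mu_1,\dots,\mu_n\mid\eta\ \overset{\rm iid}{\sim}\ (1-\eta)\delta_0+\eta\,\pi_1,\qquad \eta\sim\mathrm{Beta}(2,n+1).
\end{equation}
Given the support $S_\mu$, the nonzero coordinates are independent draws from $\pi_1$. The next lemma is all that we use about the hyperprior. It says that, for every $s$ at once, the prior weights of small supports are within a factor $\e^{O(s)}$ of those given by the oracle choice $\eta=s/n$.

\begin{lemma}\label{lem:weights}
Let $1\le s\le n$ and $q=s/n$. Under \eqref{eq:prior}, every set $T$ of size $k\le s$ satisfies
\[
\Pi(S_\mu\supset T)\le(2q)^k\quad\text{and}\quad\Pi(S_\mu=T)\ge(8\e)^{-s}q^k.
\]
\end{lemma}

\begin{proof}
Both probabilities are beta integrals. The first is the mean of $\eta^k$, which equals $\prod_{j=1}^k\frac{j+1}{n+j+2}\le(2s/n)^k$. The second is the mean of $\eta^k(1-\eta)^{n-k}$, which equals
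\[
\frac{(n+1)(n+2)}{(2n+1)(2n+2)}\cdot\frac{(k+1)!\,(2n-k)!}{(2n)!}\ \ge\ \frac{k!}{4(2n)^k}.
\]
Now use $k!\ge s^k\e^{-s}$ and $4\cdot2^k\le8^s$.
\end{proof}

\begin{theorem}\label{thm:main}
Assume the prior \eqref{eq:prior} with any $\lambda>0$. For every $r>0$ and all integers $1\le s\le n$,
\begin{equation}\label{eq:main}
\sup_{\theta\in\Theta_n(s)}\rho_n(\theta,\hat p)\le\frac{s}{1+r}\log\frac ns+(2+\lambda^2)\,s\sqrt{\log\frac{\e n}{s}}+C(\lambda,r)\,s,
\end{equation}
where $C(\lambda,r)=\log[8\e(1+8\lambda\e^{\lambda^2})]+1/(v\lambda^2)$. In particular, for fixed $\lambda$ and $r$, the density $\hat p$ attains the minimax risk \eqref{eq:minimax}, constant included, along every sequence with $s_n/n\to0$.
\end{theorem}

\noindent{\it Proof.} Section \ref{sec:proof}.

\begin{remark}[The theorem of \cite{R23}]
Theorem 5 of \cite{R23} concerns the prior \eqref{eq:prior} with $r$ fixed and with suitable fixed $\lambda>2$. It asserts that
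\[
\sup_{\Theta_n(s_n,\wt M)}\rho_n(\theta,\hat p)\lesssim\frac{s_n}{1+r}\log\frac n{s_n}
\quad\text{and}\quad
\sup_{\Theta_n(s_n)}\rho_n(\theta,\hat p)\lesssim\frac{s_n}{1+r}\log n
\]
in the sparse limit $s_n/n\to0$. Here $\Theta_n(s_n,\wt M)$ is the subset of $\Theta_n(s_n)$ on which all nonzero entries exceed $\wt M\sqrt{\log n}$ in absolute value, and $\wt M^2>10$. Both assertions follow from \eqref{eq:main} with implied constant $1+o(1)$, and the first now holds over all of $\Theta_n(s_n)$.
\end{remark}

\begin{remark}[Oracle calibration]
Suppose instead that $\eta$ is fixed, with $\eta/(1-\eta)=q$. Then $\Pi(S_\mu\supset T)\le q^k$ and $\Pi(S_\mu=T)=q^k(1+q)^{-n}\ge\e^{-s}q^k$. The conclusion of Lemma \ref{lem:weights} therefore holds for this $s$, and so does \eqref{eq:main}. This recovers Theorem 3 of \cite{R23} with its leading constant $5$ replaced by $1+o(1)$.
\end{remark}

\section{Prediction in Sparse High-dimensional Regression}\label{sec:reg}

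Now let $Y\sim N_n(X\beta_0,I)$ and $\wt Y\sim N_m(\wt X\beta_0,I)$ be independent, with $\beta_0\in\R^p$ and $p>n$. The columns of $X$ have norm $\sqrt n$ and those of $\wt X$ have norm $\sqrt m$. The prior, taken from \cite{CSV15,R23}, draws a size $k\in\{0,\dots,p\}$ with probability $\pi(k)$. It then draws a uniform support of that size and fills it with independent Laplace coefficients with $\lambda=\sqrt n/p$. For some constants $A_1,\dots,A_4>0$,
\begin{equation}\label{eq:dim}
A_1p^{-A_3}\pi(k-1)\le\pi(k)\le A_2p^{-A_4}\pi(k-1),\qquad k=1,\dots,p.
\end{equation}
The design enters only through the compatibility number
\[
\phi(S)=\inf\left\{\frac{\sqrt{|S|}\,\|Xu\|}{\sqrt n\,\|u_S\|_1}:\ \|u_{S^c}\|_1\le7\|u_S\|_1,\ u_S\ne0\right\},
\]
with $\phi(\emptyset)=\infty$. Write $\KL(Y)=\KL\big(\pi(\cdot\mid\beta_0),\hat p(\cdot\mid Y)\big)$ for the loss of the Bayes predictive density.

\begin{theorem}\label{thm:reg}
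Assume \eqref{eq:dim} and $p^{A_4}\ge4A_2$. Let $\beta_0$ have support $S_0$ of size $s$ with $\phi(S_0)>0$, and put
\[
b=s\log\frac{p^{A_3+2}\sqrt{1+m/n}}{A_1}+\frac{3}{\phi(S_0)^2}+3.
\]
Then $\E\,\e^{\KL(Y)/2}\le\e^{b/2}$. Consequently $\E\,\KL(Y)\le b$, and $\mathbb P(\KL(Y)>b+x)\le\e^{-x/2}$ for all $x>0$.
\end{theorem}

\noindent{\it Proof.} Appendix.

\begin{remark}[The regression theorem of \cite{R23}]
For $s_n\ge1$, let $\mu_n=s_n[(\log p)^{(d-1)\vee1}\vee\log(1+m/n)]$, where $d>0$ is a constant from the design assumption of \cite{R23}. Theorem 7 there states that the squared total variation risk is $O(\mu_n)$, and that $\KL(Y)$ exceeds a multiple of $\mu_n$ with probability $o(1)$. Both statements are uniform over a class on which $s\le s_n$ and $\phi(S_0)\ge c_0>0$. These two conditions alone give $b\lesssim\mu_n$. Pinsker's inequality then yields the first statement, and the choice $x=\mu_n\ge\log p$ yields the second. We do not need the beta-min condition, the eigenvalue conditions or the restriction $A_4>2$ imposed in \cite{R23}, and we also bound the KL risk itself.
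\end{remark}

\section{Discussion}\label{sec:disc}

Predictive risk compares two marginal likelihoods, one before and one after the future data arrive. Each contains a factor of roughly $\e^{-\lambda\|\theta\|_1}$, and once these factors cancel, what remains is mainly the prior cost of the support. This cost can be computed without deciding whether the posterior finds the support, which is why weak signals cause no difficulty. We do not claim that the second-order term in \eqref{eq:main} is optimal, nor that the constants in Theorem \ref{thm:reg} are sharp. Since Lemma \ref{lem:risk} holds for any prior, it may also be useful for hierarchical continuous shrinkage priors such as the one in \cite{ZR26}.

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

Fix $\theta\in\Theta_n(s)$ and a set $S\supset S_\theta$ with $|S|=s$. Let $q=s/n$ and $\varepsilon\in(0,1/2]$. We bound the integrals $A$ and $B$ of Lemma \ref{lem:risk} by products over $S$ and then compare the factors.

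\subsection{Two Product Bounds}

The triangle inequality gives $\e^{-\lambda|x|}\pi_1(u)\le\pi_1(x+u)\le\e^{-\lambda|x|}(\lambda/2)\e^{\lambda|u|}$. Hence, for every $x\in\R$,
\begin{align}
\int\e^{-(1-\varepsilon)u^2/2}\,\pi_1(x+u)\,\dd u&\le c_1\e^{-\lambda|x|},& c_1&=4\lambda\e^{\lambda^2},\label{eq:slabup}\\
\int\e^{-u^2/(2v)}\,\pi_1(x+u)\,\dd u&\ge c_2\e^{-\lambda|x|},& c_2&=\e^{-1/(v\lambda^2)}.\label{eq:slablow}
\end{align}
The first line uses $\int\e^{\lambda|u|-u^2/4}\dd u\le8\e^{\lambda^2}$. The second uses Jensen's inequality and the variance $2/\lambda^2$ of $\pi_1$.

Split $A$ according to the value $T$ of $S_\mu\cap S$. Each value has probability at most $\Pi(S_\mu\supset T)$, so Lemma \ref{lem:weights} and \eqref{eq:slabup} give
\begin{align}
A&\le\sum_{T\subset S}(2q)^{|T|}\prod_{i\in T}c_1\e^{-\lambda|\theta_i|}\prod_{i\in S\setminus T}\e^{-(1-\varepsilon)\theta_i^2/2}\nonumber\\
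&=\prod_{i\in S}\Big(\e^{-(1-\varepsilon)\theta_i^2/2}+2c_1q\,\e^{-\lambda|\theta_i|}\Big).\label{eq:A}
\end{align}
In $B$, keep only the supports $S_\mu=T\subset S$. For these, $\mu_i=\theta_i=0$ outside $S$. Lemma \ref{lem:weights}, \eqref{eq:slablow} and $c_2\le1$ give
\begin{align}
B&\ge(8\e)^{-s}\sum_{T\subset S}q^{|T|}\prod_{i\in T}c_2\e^{-\lambda|\theta_i|}\prod_{i\in S\setminus T}\e^{-\theta_i^2/(2v)}\nonumber\\
&\ge\Big(\frac{c_2}{8\e}\Big)^s\prod_{i\in S}D(\theta_i),\qquad\text{where}\quad D(x)=\e^{-x^2/(2v)}+q\,\e^{-\lambda|x|}.\label{eq:B}
\end{align}

\subsection{Comparing the Factors}

Let $\alpha=(1-2\varepsilon)v\in[0,1)$ and $K=q^{-(1-\alpha)}\e^{\lambda^2/(2\varepsilon)}\ge1$. The sum $D(x)$ is at least the geometric mean of its two terms with weights $\alpha$ and $1-\alpha$. Since $\lambda|x|\le\lambda^2/(2\varepsilon)+\varepsilon x^2/2$, we obtain
\[
D(x)\ge q^{1-\alpha}\,\e^{-(1-2\varepsilon)x^2/2-\lambda|x|}\ge K^{-1}\e^{-(1-\varepsilon)x^2/2}.
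\]
Trivially $q\,\e^{-\lambda|x|}\le KD(x)$ as well. The $i$th factor in \eqref{eq:A} is thus at most $(1+2c_1)KD(\theta_i)$, and \eqref{eq:B} gives
\[
\frac AB\le\left[\frac{8\e(1+2c_1)}{c_2}\,K\right]^s=\big[\e^{C(\lambda,r)}K\big]^s.
\]
Because $1-\alpha\le1/(1+r)+2\varepsilon$, Lemma \ref{lem:risk} now shows that
\[
\rho_n(\theta,\hat p)\le s\left[\Big(\frac1{1+r}+2\varepsilon\Big)\log\frac ns+\frac{1+\lambda^2}{2\varepsilon}+C(\lambda,r)\right].
\]
The choice $2\varepsilon=1/\sqrt{\log(\e n/s)}$ gives \eqref{eq:main}. \qed

\appendix
\section*{Appendix}

\section{Proof of Theorem \ref{thm:reg}}

Write $u=\beta-\beta_0$, $\phi=\phi(S_0)$, $Z=Y-X\beta_0$ and $\wt Z=\wt Y-\wt X\beta_0$. Define
\[
\Lambda(z)=\int\e^{z'Xu-\|Xu\|^2/2}\,\Pi(\dd\beta),
\]
and define $\bar\Lambda$ in the same way from the stacked matrix $\bar X=(X',\wt X')'$. As in \eqref{eq:identity},
\begin{equation}\label{eq:regid}
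\KL(Y)=\log\Lambda(Z)-\E_{\wt Z}\log\bar\Lambda(Z,\wt Z).
\end{equation}

\subsection{Lower Bound on $\bar\Lambda$}

This step is the argument of \cite[Lemma 2]{CSV15}. Let $\delta=(n+m)^{-1/2}$, so that $\lambda\delta=1/(p\sqrt{1+m/n})\le1$. Keep only the support $S_0$ and the ball $\{u\in\R^{S_0}:\|u\|_1\le\delta\}$, which has volume $(2\delta)^s/s!$. On this ball $\|\bar Xu\|\le1$ and $\lambda\|\beta\|_1\le\lambda\|\beta_0\|_1+1$. By symmetry, the average of $\e^{z'\bar Xu}$ over the ball is at least one. Using $\binom ps s!\le p^s$ and then \eqref{eq:dim}, we get for every $z$
\begin{equation}\label{eq:reglow}
\bar\Lambda(z)\ge\pi(s)\Big(\frac{\lambda\delta}p\Big)^s\e^{-\lambda\|\beta_0\|_1-3/2}
\ge\pi(0)\left(\frac{A_1}{p^{A_3+2}\sqrt{1+m/n}}\right)^s\e^{-\lambda\|\beta_0\|_1-3/2}.
\end{equation}

\subsection{Upper Bound on $\Lambda$}

As in \cite{CSV15}, we use compatibility to recenter the Laplace density at $\beta_0$:
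\begin{align*}
\lambda\Big(\|\beta_0\|_1-\|\beta\|_1+\tfrac12\|u\|_1\Big)
&\le\frac\lambda2\Big(3\|u_{S_0}\|_1-\|u_{S_0^c}\|_1\Big)\\
&\le\frac{3\sqrt s\,\|Xu\|}{2p\phi}\le\frac{\|Xu\|^2}{2(p+1)}+\frac3{\phi^2}.
\end{align*}
The second inequality is trivial unless its left side is positive, and in that case $u$ lies in the cone defining $\phi$. The third uses $xy\le x^2/(2(p+1))+(p+1)y^2/2$ and $s\le p$. It follows that
\begin{equation}\label{eq:regup}
\Lambda(z)\le\e^{-\lambda\|\beta_0\|_1+3/\phi^2}\,G(z),
\end{equation}
where, with $\beta=0$ outside $T$ in each integral,
\[
G(z)=\sum_T\frac{\pi(|T|)}{\binom p{|T|}}\int\exp\left\{z'Xu-\frac{p\,\|Xu\|^2}{2(p+1)}-\frac\lambda2\|u\|_1\right\}\Big(\frac\lambda2\Big)^{|T|}\dd\beta_T.
\]
Completing the square shows that $\E\,\e^{Z'h-\|Z\|^2/(2p)}\le\e^{p\|h\|^2/(2(p+1))}$ for every $h\in\R^n$. Also $\int(\lambda/2)\e^{-\lambda|x|/2}\dd x=2$. Therefore
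\[
\E\big[G(Z)\,\e^{-\|Z\|^2/(2p)}\big]\le\sum_{k=0}^p\pi(k)2^k\le2\pi(0),
\]
where the last step uses \eqref{eq:dim} and $2A_2p^{-A_4}\le1/2$. Since $n\le p-1$, we have $\E\,\e^{\|Z\|^2/(2p)}=(1-1/p)^{-n/2}\le\e^{1/2}$. Cauchy-Schwarz now gives
\[
\E\sqrt{G(Z)/\pi(0)}\le(2\e^{1/2})^{1/2}\le\e^{3/4}.
\]

\subsection{Combining the Bounds}

When \eqref{eq:reglow} and \eqref{eq:regup} are inserted into \eqref{eq:regid}, the terms $\lambda\|\beta_0\|_1$ cancel and we are left with
\[
\KL(Y)\le b-\tfrac32+\log\frac{G(Z)}{\pi(0)}.
\]
Hence $\E\,\e^{\KL(Y)/2}\le\e^{b/2}$. The two consequences follow from Jensen's and Markov's inequalities. \qed

\end{document}
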